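\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ev}{ev}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\begin{document}

\title{Optimal bounds for strongly $F$-regular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

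\begin{abstract}
For an arbitrary set $I\subseteq(0,1)$, we determine exactly the primes $p$ such that every two dimensional Kawamata log terminal pair of characteristic $p$ with coefficients in the hyperstandard set $D(I)$ is strongly $F$-regular. For $I=\{1/n\}$ with $n\ge3$, it suffices that $p>n^4-4n^2-n+1$. This bound is asymptotically sharp, and it is attained whenever it is a prime. We also characterise the sets $I$ for which only finitely many primes have to be excluded.
\end{abstract}

\maketitle

\section{Introduction}

Birational geometry in positive characteristic relies on two classes of mild singularities. Kawamata log terminal (klt) pairs are the ones produced by the minimal model program, while strongly $F$-regular pairs are the ones on which Frobenius can replace vanishing theorems. The second class is contained in the first \cite{HW}, and a fixed klt pair of characteristic zero becomes strongly $F$-regular modulo every large prime \cite{Tak}. In dimension three, the two classes differ in every characteristic, as one sees from the cones over the surfaces of \cite{CTW}.

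For surfaces there is a uniform comparison. Hara \cite{Har98} showed that klt surfaces are strongly $F$-regular if $p>5$. Cascini, Gongyo and Schwede \cite[Theorem 1.1]{CGS} proved that for every finite set $I\subseteq(0,1)\cap\bQ$ there is a constant $p_0$ such that, over an algebraically closed field of characteristic $p>p_0$, all klt surface pairs with coefficients in $D(I)$ (see Definition \ref{d:hyper}) are strongly $F$-regular. They gave a value of $p_0$, noted that it is far from sharp, and expressed the hope that it could be substantially improved.

In this paper we find the exact set of primes in which the comparison fails, with no assumption on $I$. The answer is given by the following elementary condition.

\begin{definition}\label{d:bad}
A \emph{Fano tuple} is a tuple $b=(b_1,\dots,b_\ell)$ of real numbers in $(0,1)$ whose \emph{gap} $\varepsilon(b)=2-\sum b_i$ is positive. Given an integer $q\ge2$, a Fano tuple is \emph{$q$-bad} if
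\begin{enumerate}
\item[(B1)] $\lfloor qb_i\rfloor\ge1$ for every $i$,
\item[(B2)] $\sum_{i\ne j}\lfloor qb_i\rfloor\ge q$ for every $j$, and
\item[(B3)] $\sum_{i}\lfloor qb_i\rfloor\ge 2q-\ell+2$.
\end{enumerate}
We denote by $\cP(I)$ the set of primes $p$ such that some Fano tuple with entries in $D(I)$ is $p^e$-bad for some $e\ge1$.
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $I\subseteq(0,1)$ be any subset and let $k$ be an algebraically closed field of characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item $p\notin\cP(I)$.
\item Every two dimensional klt pair $(X,B)$, with $X$ an $F$-finite scheme of characteristic $p$ and with coefficients in $D(I)$, is strongly $F$-regular.
\item Every klt pair $(\bA^2_k,B)$, with $B$ supported on lines through the origin and with coefficients in $D(I)$, is strongly $F$-regular.
\end{enumerate}
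If $I\subseteq\bQ$, then these conditions are also equivalent to the following.
\begin{enumerate}
\item[(4)] Every klt pair $(\Spec R,B)$ with coefficients in $D(I)$, where $R$ is a two dimensional complete local domain of mixed characteristic $(0,p)$ with $F$-finite residue field, is BCM-regular.
\end{enumerate}
\end{theorem}

Thus the optimal constant in \cite[Theorem 1.1]{CGS} is $\max\cP(I)$, and it is found by a finite computation (Remark \ref{r:finite}). That theorem was extended to $F$-finite surfaces by Sato and Takagi \cite[Theorem 5.7]{ST}, and to mixed characteristic by Ma, Schwede, Tucker, Waldron and Witaszek \cite[\S7]{MSTWW}. Theorem \ref{t:main} gives the optimal form of these results too.

The primes to be excluded need not form an initial segment. For instance, we will see in Example \ref{e:three} that
\[
\cP(\{1/3\})=\{2,3,5,7,11,13,19,31,43\}.
\]
Every finite set $I\subseteq(0,1)\cap\bQ$ satisfies $D(I)\subseteq D(\{1/n\})$, where $n$ is a common denominator. In terms of $n$ we obtain a closed formula.

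\begin{theorem}\label{t:denominator}
Let $n\ge3$ and set $N_n=n^4-4n^2-n+1$. Then
\[
\max\cP(\{1/n\})\le N_n .
\]
Equality holds whenever $N_n$ is prime, for example for $n=3,5,8,9$. Moreover, $\max\cP(\{1/n\})=(1+o(1))\,n^4$ as $n\to\infty$.
\end{theorem}

In particular, an $F$-finite klt surface pair $(X,B)$ with $nB$ integral is strongly $F$-regular if $p>N_n$. Both sharpness statements already hold for such pairs with $X=\bA^2$ (Example \ref{e:cusp}). For comparison, the constant of \cite[Corollary 3.9]{CGS} for $I=\{1/n\}$ is at least $2(n^3-n)(n^2+n-1)$.

It was observed in \cite[Remark 3.10]{CGS} that the finiteness of $I$ cannot be relaxed to the descending chain condition. We find the necessary and sufficient hypothesis. Call a Fano tuple \emph{nondegenerate} if $\sum_{i\ne j}b_i>1$ for every $j$, and let $\gamma(I)$ be the infimum of the gaps of the nondegenerate Fano tuples with entries in $D(I)$. For finite $I$, this is the positive number $2-Q$ of \cite[Corollary 3.9]{CGS}.

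\begin{theorem}\label{t:finite}
Let $I\subseteq(0,1)$ be any subset. Then $\cP(I)$ is finite if and only if $\gamma(I)>0$.
\end{theorem}

The reduction from surfaces to line arrangements by means of a Koll\'ar component is the method of \cite{CGS}. The fact that an arrangement which is not strongly $F$-regular satisfies numerical constraints is essentially due to Hara \cite{Har06}, Monsky \cite{Mon}, and Hern\'andez and Teixeira \cite{HT}, and the case of three lines goes back to Han \cite{Han}. Our main new ingredient is the converse, Theorem \ref{t:existence}: whenever the constraints are satisfied, a suitable arrangement exists, provided that lines are allowed to collide within the klt range. We prove it by showing that an equivariant Chern class does not vanish. For four lines of equal weight it amounts to the existence of supersingular elliptic curves. For powers of reduced binary forms, related existence results were obtained by Smith and Vraciu \cite{SV}.

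Section \ref{s:prelim} collects the results that we quote. Section \ref{s:lines} treats line arrangements, and Section \ref{s:global} deduces Theorem \ref{t:main}. Theorems \ref{t:denominator} and \ref{t:finite} are proved in Sections \ref{s:denominator} and \ref{s:infinite}.

\section{Preliminary results}\label{s:prelim}

Our terminology for singularities of pairs follows \cite{Kol}. In a pair $(X,B)$, the scheme $X$ is normal and $B$ is an effective $\bR$-divisor. We write $\{c\}$ for the fractional part of $c\in\bR$, and $\|c\|$ for its distance from $\bZ$. Inequalities between tuples are meant entry by entry.

\subsection{Coefficient sets}

\begin{definition}\label{d:hyper}
For $I\subseteq[0,1]$, let $I_+$ be the set of those finite sums of elements of $I$ which are at most $1$. Repetitions and the empty sum are allowed. We set
\[
D(I)=\Big\{\frac{m-1+f}{m}\ \Big|\ m\in\bZ_{>0},\ f\in I_+\Big\},\qquad \Gamma(I)=D(I)\cap(0,1).
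\]
\end{definition}

\begin{lemma}[{\cite[Lemma 4.4]{MP}}]\label{l:DD}
We have $D(D(I))=D(I)\cup\{1\}$. In particular, a sum of elements of $D(I)$ which is less than $1$ belongs to $D(I)$.
\end{lemma}

Condition (B3) can be rewritten as
\begin{equation}\label{eq:frac}
q\,\varepsilon(b)+\sum_{i=1}^\ell\{qb_i\}\le\ell-2,
\end{equation}
and the left hand side is always a positive integer. Note also that (B2) forces $\ell\ge3$.

\begin{lemma}\label{l:elementary}
Let $q\ge2$ be an integer.
\begin{enumerate}
\item If $b\le b'$ are Fano tuples and $b$ is $q$-bad, then so is $b'$.
\item A Fano triple is $q$-bad if and only if it satisfies \textup{(B3)}.
\item If $c\in(0,1)$ and $1\le qc<2$, then $(c,1-\frac1q,1-\frac1q)$ is $q$-bad.
\item Let $c,c'\in(0,1)$ satisfy $c+c'<1+\frac1q$. If $1-c'\le\frac uq\le c$ for an integer $u$, then $(c,c',1-\frac1q)$ is $q$-bad.
\item If $b$ is $q$-bad, then either $b$ is nondegenerate, or there is an index $j$ such that $\sum_{i\ne j}b_i=1$ and $qb_i\in\bZ$ for all $i\ne j$.
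\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For $\ell=3$, condition (B3) and the inequalities $\lfloor qb_i\rfloor\le q-1$ imply (B1) and (B2). This gives (2), and (3) and (4) follow from it. Part (5) is a consequence of (B2).
\end{proof}

\subsection{$F$-regular pairs}

A pair $(X,B)$, with $X$ an $F$-finite scheme of characteristic $p$, is \emph{globally $F$-regular} if for every effective divisor $G$ the map
\[
\cO_X\longrightarrow F^e_*\cO_X(\lceil(p^e-1)B\rceil+G)
\]
splits for some $e>0$. It is \emph{strongly $F$-regular} if this holds locally. Both properties are preserved when $B$ decreases.

Let $k$ be an algebraically closed field of characteristic $p$ and let $\m=(x,y)\subseteq k[x,y]$. If $q$ is a power of $p$, the ideal $\m^{[q]}=(x^q,y^q)$ is invariant under linear changes of coordinates. Given linear forms $L_1,\dots,L_\ell$ and $u\in\bZ_{\ge0}^\ell$, we write $L^u=\prod L_i^{u_i}$ and $|u|=\sum u_i$.

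\begin{lemma}\label{l:fedder}
Let $q>1$ be a power of $p$.
\begin{enumerate}
\item If $0\ne f\in\m^{[q]}$ and $B\ge\frac1q\Div(f)$, then $(\bA^2,B)$ is not strongly $F$-regular.
\item Let $D_i=\Div(L_i)$ be distinct lines through the origin. If $L^v\notin\m^{[q]}$ and $0\le b_i<v_i/(q-1)$ for all $i$, then $(\bA^2,\sum b_iD_i)$ is strongly $F$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fedder's criterion \cite{Fed}, the map $\cO\to F^e_*\cO(\Div(g))$ splits at the origin if and only if $g\notin\m^{[p^e]}$.

For (1), take $G=\Div(f)$ and $Q=p^e$. If $Q\le q$, then $f\in\m^{[Q]}$. If $Q>q$, then $\lceil(Q-1)B\rceil+G\ge\Div(f^{Q/q})$ and $f^{Q/q}\in\m^{[Q]}$. In neither case is there a splitting.

For (2), we may increase the $b_i$ and assume that they are rational. Since $L^v$ is homogeneous, Fedder's criterion shows that $(\bA^2,\sum\frac{v_i}{q-1}D_i)$ is sharply $F$-pure. The complement of the lines is regular, so lowering all the coefficients gives a strongly $F$-regular pair by \cite[Lemma 2.10]{CGS}.
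\end{proof}

If $P_i\in\bP^1$ corresponds to the line $D_i$ and the $b_i$ are rational, then $(\bP^1,\sum b_iP_i)$ is globally $F$-regular if and only if its cone $(\bA^2,\sum b_iD_i)$ is strongly $F$-regular \cite[Proposition 5.3]{SS}.

We refer to \cite{MS} and \cite[\S2]{MSTWW} for BCM-regular pairs. In characteristic $p$ they are the strongly $F$-regular pairs \cite[Corollary 6.23]{MS}. We need the definition only when $(R,\m)$ is a complete regular local ring of dimension two and $B=\frac1N\Div(h)$. It then says that the map
\[
H^2_\m(R)\xrightarrow{\ \cdot h^{1/N}\ }H^2_\m(\mathcal B)
\]
is injective for every perfectoid big Cohen--Macaulay algebra $\mathcal B$ over the absolute integral closure $R^+$.

\subsection{Koll\'ar components}

Excellent klt surfaces have rational singularities, and hence are $\bQ$-factorial. The next two statements extend results of \cite[\S2]{CGS}.

\begin{theorem}\label{t:kollar}
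Let $R$ be a two dimensional complete normal local domain with $F$-finite residue field of characteristic $p>0$. Let $X=\Spec R$ and let $B'$ be a $\bQ$-divisor such that $(X,B')$ is klt.
\begin{enumerate}
\item \textup{(\cite[Lemma 5.6]{ST})} There is a proper birational morphism $f\colon Y\to X$ from a normal surface, whose exceptional locus is a regular irreducible curve $E$, such that $(Y,E+f^{-1}_*B')$ is purely log terminal and $-(K_Y+E+f_*^{-1}B')$ is $f$-ample.
\item \textup{(\cite[Theorem F]{MSTWW})} For an effective $\bQ$-divisor $B$ on $X$, let $B_E$ be the different, so that $(K_Y+E+f_*^{-1}B)|_E=K_E+B_E$. If $(E,B_E)$ is globally $F$-regular, then $(X,B)$ is BCM-regular.
\end{enumerate}
\end{theorem}

Here $-E$ is $f$-ample, so $f$ is the blow-up of the ideal $f_*\cO_Y(-aE)$ for sufficiently divisible $a$, as required in \cite{MSTWW}. By adjunction, $(E,B'_E)$ is log Fano, that is, it is klt and $-(K_E+B'_E)$ is ample. The different is also defined for an $\bR$-divisor $B=\sum b_jB_j$. Its coefficient at a point of $E$ is
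\begin{equation}\label{eq:different}
\frac{m-1+\sum k_jb_j}{m},
\end{equation}
where the integers $m\ge1$ and $k_j\ge0$ do not depend on the $b_j$ (see the proof of \cite[Lemma 5.2]{ST}).

\subsection{Some facts on prime numbers}

The following results are not used for Theorem \ref{t:main} or for the upper bound in Theorem \ref{t:denominator}.

\begin{theorem}[{Vinogradov, Siegel--Walfisz; see \cite[\S3.1]{Vau}}]\label{t:vinogradov}
Fix $\kappa\in(0,1)$ and let
\[
S_H(c)=\sum_{\kappa H<p<H}(\log p)\,e^{2\pi ipc},
\]
where $p$ runs over primes. Suppose that $c=\frac ar+\theta$, with $a,r$ coprime integers and $1\le r\le H$. The following estimates hold uniformly as $H\to\infty$.
\begin{enumerate}
\item If $|\theta|\le r^{-2}$, then $S_H(c)=O\big((Hr^{-1/2}+H^{4/5}+(Hr)^{1/2})\log^4H\big)$.
\item If $r\le\log^{10}H$ and $|\theta|\le H^{-1}\log^{10}H$, then $|S_H(c)|\le\frac{(1-\kappa)H}{\varphi(r)}+o(H)$, where $\varphi$ is Euler's function.
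\end{enumerate}
\end{theorem}

\begin{theorem}[{S\'ark\"ozy \cite{Sar}; see \cite[Theorem 1.1]{BKMST}}]\label{t:sarkozy}
If $A\subseteq\bZ_{>0}$ has positive upper density, then $p+1\in A-A$ for infinitely many primes $p$.
\end{theorem}

\section{An exact criterion for line arrangements in $\bA^2$}\label{s:lines}

In this section $k$ is an algebraically closed field of characteristic $p$. Let $D_i=\Div(L_i)$ be distinct lines through the origin of $\bA^2_k$, and let $b_i>0$. Blowing up the origin shows that $(\bA^2,\sum b_iD_i)$ is klt if and only if $b$ is a Fano tuple.

We start with a sufficient condition for strong $F$-regularity. It can be extracted from \cite{Mon,HT}, but we include a direct proof.

\begin{proposition}\label{p:sufficient}
Let $b=(b_1,\dots,b_\ell)$ be a Fano tuple such that no subtuple of $b$ is $p^e$-bad for any $e\ge1$. Then $(\bA^2,\sum b'_iD_i)$ is strongly $F$-regular for every $b'$ in a neighbourhood of $b$.
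\end{proposition}

\begin{proof}
For a power $Q>1$ of $p$, set $v_i=\lceil Qb_i\rceil$. Since $b_i<v_i/(Q-1)$, by Lemma \ref{l:fedder}(2) it suffices to find one $Q$ with $L^v\notin\m^{[Q]}$. Assume that there is none.

Take $Q$ so large that $v_i<Q$ for all $i$ and $|v|/Q<2-\varepsilon(b)/2$. Consider the pairs $(q,u)$, where $q\ge1$ is a power of $p$ and $u\in\bZ^\ell_{\ge0}$, such that
\[
u/q\le v/Q\qquad\text{and}\qquad L^u\in\m^{[q]}.
\]
Choose one with $q$ minimal and, subject to this, with $|u|$ minimal. We have $u\ne0$ and $u_i<q$ for all $i$, so $q>1$. Write
\[
L^u=Ax^q+Cy^q,
\]
with $A$ and $C$ homogeneous of degree $d=|u|-q$. Then $d\ge1$, because $L^u$ is not the $q$-th power of a linear form. By the minimality of $|u|$, the forms $A$ and $C$ are coprime. Thus $\phi=[A:C]\colon\bP^1\to\bP^1$ has degree $d$.

The morphism $\phi$ is separable. Otherwise $A=A_1^p$ and $C=C_1^p$, so that $L^u=(A_1x^{q/p}+C_1y^{q/p})^p$. Then $p$ divides every $u_i$, and the pair $(q/p,u/p)$ contradicts the minimality of $q$.

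Let $J=\{i\mid u_i>0\}$ and fix $i\in J$. A linear change of coordinates replaces $A$ and $C$ by another basis of their span, so we may assume that $L_i=x$. Since $u_i<q$, the form $C$ vanishes to order exactly $u_i$ along $x=0$. Hence $\phi$ has ramification index $u_i$ at the point defined by $L_i$. It follows that $u_i\le d$, and the Riemann--Hurwitz formula gives $\sum_{i\in J}(u_i-1)\le2d-2$. In other words,
\begin{equation}\label{eq:RH}
|u|-u_i\ge q\quad\text{for all }i\in J,\qquad |u|\ge2q-|J|+2.
\end{equation}

In particular, $q\,\varepsilon(b)/2<2q-|u|\le\ell-2$. Therefore only finitely many pairs $(q,u)$ occur as $Q$ varies, and one of them occurs for infinitely many $Q$. For this pair, letting $Q\to\infty$ gives $u_i\le\lfloor qb_i\rfloor$. By \eqref{eq:RH}, the subtuple $(b_i)_{i\in J}$ is $q$-bad, a contradiction.
\end{proof}

We now prove the converse. A form of degree $q+d$, with $d<q$, lies in $\m^{[q]}$ when $q-d-1$ of its coefficients vanish, while $\ell$ points of $\bP^1$ have $\ell-3$ moduli. So one expects solutions when $\ell\ge q-d+2$, which is exactly the range allowed by \eqref{eq:RH}. The difficulty is that every form with a linear factor of multiplicity at least $q$ is a solution, and such forms do not give klt pairs.

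\begin{theorem}\label{t:existence}
Let $q$ be a power of $p$, and let $d,u_1,\dots,u_\ell$ be integers such that
\[
1\le u_i\le d<q,\qquad \sum_{i=1}^\ell u_i=q+d,\qquad \ell\ge q-d+2.
\]
Then there are nonzero linear forms $L_1,\dots,L_\ell\in k[x,y]$, not necessarily distinct, such that $L^u\in\m^{[q]}$ and every linear factor of $L^u$ has multiplicity at most $d$.
\end{theorem}

\begin{proof}
\emph{Step 1: reductions.}
Suppose that $\ell>q-d+2$. Then $\ell\ge4$ and $\sum(u_i-1)<2d-2$, so $u_1+u_2\le d$ or $u_3+u_4\le d$. We replace the corresponding two exponents by their sum, take the two linear forms to be equal, and argue by induction on $\ell$. Thus we may assume that
\begin{equation}\label{eq:tight}
\ell=q-d+2,\qquad\text{that is,}\qquad \sum_{i=1}^\ell(u_i-1)=2d-2.
\end{equation}

Next, it is enough to find $L^u\in\m^{[q]}$ all of whose linear factors have multiplicity less than $q$. Indeed, take a factor of multiplicity $e<q$, and choose coordinates in which it is $x$. Then the monomial $x^ey^{q+d-e}$ occurs in $L^u$. It lies in $\m^{[q]}$, so $e\le d$.

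\smallskip
\emph{Step 2: an obstruction class.}
Write $L_i=\lambda_ix+\mu_iy$, and let $W=(\bP^1)^\ell$, with coordinates $[\lambda_i:\mu_i]$. Expand
\[
L^u=\sum_{a=0}^{q+d}f_a(\lambda,\mu)\,x^ay^{q+d-a}.
\]
Then $L^u\in\m^{[q]}$ if and only if the $\ell-3$ polynomials $f_{d+1},\dots,f_{q-1}$ vanish. For $S\subseteq\{1,\dots,\ell\}$, put $u(S)=\sum_{i\in S}u_i$, and call $S$ \emph{long} if $u(S)\ge q$. For a long set $R$, let $\Delta_R\subseteq W$ be the locus where the points indexed by $R$ all coincide. Assume, by contradiction, that $f_{d+1},\dots,f_{q-1}$ have no common zero on
\[
U=W\setminus\bigcup_{R\text{ long}}\Delta_R .
\]

Let $G=\mathbb G_m$ act on $W$ by scaling all the $\lambda_i$ simultaneously. We use equivariant Chow groups \cite{EG}. By the projective bundle formula,
\[
A^*_G(W)=\bZ[t,h_1,\dots,h_\ell]\big/\big(h_i(h_i-t)\mid 1\le i\le\ell\big),
\]
where $h_i$ is the class of $\{\mu_i=0\}$ and $h_i-t$ is the class of $\{\lambda_i=0\}$. A polynomial which is homogeneous of degree $n_i$ in $(\lambda_i,\mu_i)$ for each $i$, and of degree $a$ in $\lambda_1,\dots,\lambda_\ell$, is an invariant section of a linearised line bundle with first Chern class $\sum n_ih_i-at$. Hence $(f_{d+1},\dots,f_{q-1})$ is an invariant section of an equivariant vector bundle with top Chern class
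\[
\xi=\prod_{a=d+1}^{q-1}\Big(\sum_{i=1}^\ell u_ih_i-at\Big)\in A^{\ell-3}_G(W).
\]
Likewise, for a fixed $j\in R$, the equations $\lambda_i\mu_j-\lambda_j\mu_i=0$ give
\[
[\Delta_R]=\prod_{i\in R\setminus\{j\}}(h_i+h_j-t).
\]

Our section has no zero on $U$, so $\xi|_U=0$. By the excision sequence, $\xi$ is a sum of classes pushed forward from the $\Delta_R$. Each $\Delta_R$ is a product of projective lines, and the restriction $A^*_G(W)\to A^*_G(\Delta_R)$ is surjective. The projection formula therefore yields
\begin{equation}\label{eq:ideal}
\xi=\sum_{R\text{ long}}g_R\,[\Delta_R],
\end{equation}
where $g_R$ is a homogeneous polynomial of degree $\ell-2-|R|$ in $t,h_1,\dots,h_\ell$. It is zero if this degree is negative.

\smallskip
\emph{Step 3: a functional which kills the diagonals.}
For $S\subseteq\{1,\dots,\ell\}$, let $\ev_S\colon A^*_G(W)\to\bZ$ be the ring homomorphism which sends $t$ to $1$, and sends $h_i$ to $1$ if $i\in S$ and to $0$ otherwise. Define
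\[
\Lambda=\sum_{S\text{ long}}(-1)^{|S|}\ev_S.
\]
(This is modelled on the localisation formula of \cite{JK} for quotients of $(\bP^1)^\ell$ by $\mathrm{SL}_2$, although we do not use that formula.)

We have $\ev_S[\Delta_R]=1$ if $R\subseteq S$, and $\ev_S[\Delta_R]=0$ if $R$ meets both $S$ and its complement. Two long sets cannot be disjoint, because $|u|<2q$. Thus, for $R$ long,
\[
\Lambda(g_R[\Delta_R])=\sum_{S\supseteq R}(-1)^{|S|}\ev_S(g_R).
\]
This is the alternating sum, over the vertices of a cube of dimension $\ell-|R|$, of a polynomial of degree less than $\ell-|R|$. Hence it is zero, and \eqref{eq:ideal} gives $\Lambda(\xi)=0$.

\smallskip
\emph{Step 4: computation of $\Lambda(\xi)$.}
Let $S'$ be the complement of $S$ and put $j=u(S)-q=d-u(S')$. Then $S$ is long if and only if $j\ge0$, and by \eqref{eq:tight},
\[
\ev_S(\xi)=(j+1)(j+2)\cdots(j+\ell-3).
\]
For $j\ge0$, this is $(\ell-3)!$ times the coefficient of $z^j$ in $(1-z)^{2-\ell}$. Consequently, $(-1)^\ell\Lambda(\xi)/(\ell-3)!$ is the coefficient of $z^d$ in
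\[
(1-z)^{2-\ell}\prod_{i=1}^\ell(1-z^{u_i})=(1-z)^2P(z),\qquad P(z)=\prod_{i=1}^\ell(1+z+\dots+z^{u_i-1}).
\]
The polynomial $P=\sum P_jz^j$ is palindromic of degree $2d-2$, so $P_{d-2}=P_d$. We obtain
\[
\Lambda(\xi)=2(-1)^{\ell+1}(\ell-3)!\,(P_{d-1}-P_d).
\]

Now $P_{d-1}$ and $P_d$ are the dimensions of the spaces of weight $0$ and weight $2$ in the representation $V=\bigotimes_i\operatorname{Sym}^{u_i-1}\mathbb C^2$ of $\mathrm{SL}_2(\mathbb C)$. Therefore $P_{d-1}-P_d=\dim V^{\mathrm{SL}_2}$.

It remains to exhibit a nonzero invariant. View $V$ as the space of complex polynomials which are homogeneous of degree $u_i-1$ in a pair of variables $(x_i,y_i)$ for each $i$. Let $i_1\le i_2\le\dots\le i_{2d-2}$ be the list in which each index $i$ appears $u_i-1$ times. Since $u_i-1\le d-1$, we have $i_s\ne i_{s+d-1}$ for $1\le s\le d-1$. Hence
\[
\prod_{s=1}^{d-1}\big(x_{i_s}y_{i_{s+d-1}}-y_{i_s}x_{i_{s+d-1}}\big)
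\]
is a nonzero element of $V^{\mathrm{SL}_2}$. Thus $\Lambda(\xi)\ne0$, contradicting Step 3.
\end{proof}

\begin{corollary}\label{c:counterexample}
If $p\in\cP(I)$, then there are distinct lines $D_j=\Div(M_j)$ through the origin of $\bA^2_k$, a Fano tuple $(c_j)$ with entries in $\Gamma(I)$, a power $q>1$ of $p$, and integers $0\le w_j\le qc_j$, such that $M^w\in\m^{[q]}$. In particular, $(\bA^2,\sum c_jD_j)$ is klt but not strongly $F$-regular.
\end{corollary}

\begin{proof}
Let $b$ be a $q$-bad tuple with entries in $\Gamma(I)$, where $q$ is a power of $p$. Put $u_i=\lfloor qb_i\rfloor$ and $d=|u|-q$. Conditions (B1)--(B3) and the inequality $\sum b_i<2$ give the hypotheses of Theorem \ref{t:existence}. Let $L_1,\dots,L_\ell$ be the resulting forms, and let the $M_j$ be the distinct linear factors of $L^u$.

Let $R_j$ be the set of indices $i$ such that $L_i$ is proportional to $M_j$. Put $w_j=\sum_{i\in R_j}u_i$ and $c_j=\sum_{i\in R_j}b_i$. Since $w_j\le d$, we have $\sum_{i\notin R_j}u_i\ge q$. Hence $\sum_{i\notin R_j}b_i\ge1$, and so $c_j<1$. By Lemma \ref{l:DD}, $c_j\in\Gamma(I)$. The last assertion follows from Lemma \ref{l:fedder}(1).
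\end{proof}

\section{From curves to surfaces}\label{s:global}

In this section we prove Theorem \ref{t:main}. We first check that imperfect fields do not create new exceptional primes for curves (compare \cite[Proposition 5.5]{ST}, where inseparable points are avoided by enlarging the bound).

\begin{proposition}\label{p:curves}
Let $C$ be a regular projective curve over an $F$-finite field of characteristic $p\notin\cP(I)$, and let $(C,\Delta)$ be a log Fano pair with coefficients in $D(I)$. Then $(C,\Delta')$ is globally $F$-regular for every $\bQ$-divisor $\Delta'$ which has the same support as $\Delta$ and is sufficiently close to $\Delta$.
\end{proposition}

\begin{proof}
We may take the base field to be $k=H^0(C,\cO_C)$. Then $C$ is a conic \cite[Lemma 10.6]{Kol}. The triple $(\frac12,\frac12,\frac12)$ is $2$-bad, so $p\ne2$ and the regular conic $C$ is smooth. Thus $C_{\bar k}\cong\bP^1_{\bar k}$ and $\deg\Delta_{\bar k}<2$.

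Let $P$ be a point with coefficient $c>0$ in $\Delta$, and let $q$ be the inseparable degree of $k(P)$ over $k$. The points above $P$ have coefficient $qc<2$ in $\Delta_{\bar k}$. If $qc\ge1$, then $q>1$ and Lemma \ref{l:elementary}(3) gives $p\in\cP(I)$. Hence $qc<1$, and $qc\in\Gamma(I)$ by Lemma \ref{l:DD}. So the coefficients of $\Delta_{\bar k}$ form a Fano tuple with entries in $\Gamma(I)$. By Proposition \ref{p:sufficient} and the cone construction, $(C_{\bar k},\Delta'_{\bar k})$ is globally $F$-regular.

Finally, let $G$ be an effective divisor on $C$. By Serre duality, the map $\cO_C\to F^e_*\cO_C(G)$ splits if and only if the Frobenius map
\[
H^1(C,\cO_C(K_C))\longrightarrow H^1(C,\cO_C(p^eK_C+G))
\]
is nonzero. The same holds on $C_{\bar k}$. This map is $p^e$-linear and commutes with pull-back to $C_{\bar k}$. So if it vanishes on $C$, then it vanishes on $C_{\bar k}$. Hence $(C,\Delta')$ is globally $F$-regular.
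\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (2) implies (3), and (3) implies (1) by Corollary \ref{c:counterexample}.

Assume (1). We prove (2) and (4) together. Strong $F$-regularity can be checked on completed local rings, and it is automatic for klt pairs in dimension at most one. By excellence, completion preserves the klt property and the coefficients. So in both cases we may assume that $X=\Spec R$, with $R$ as in Theorem \ref{t:kollar}.

Choose a $\bQ$-divisor $B'\ge B$, with the same support as $B$, such that $(X,B')$ is klt. Let $f\colon Y\to X$ and $E$ be given by Theorem \ref{t:kollar}(1). Since $B_E\le B'_E$, the pair $(E,B_E)$ is log Fano. Its coefficients lie in $D(I)$, by \eqref{eq:different} and Lemma \ref{l:DD}. Let $B''$ be a $\bQ$-divisor with $B\le B''\le B'$ which is sufficiently close to $B$. By \eqref{eq:different} and Proposition \ref{p:curves}, the pair $(E,B''_E)$ is globally $F$-regular. Hence $(X,B'')$ is BCM-regular by Theorem \ref{t:kollar}(2).

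In characteristic $p$, this means that $(X,B'')$ is strongly $F$-regular, and then so is $(X,B)$. In case (4) the divisor $B$ is rational, and we take $B''=B$.

It remains to show that (4) fails if $I\subseteq\bQ$ and $p\in\cP(I)$. We pass to a highly ramified ring, a device familiar from the study of plus-pure thresholds (cf.\ \cite{CPQST}). Take $M_j,c_j,w_j$ and $q$ as in Corollary \ref{c:counterexample}, and let
\[
R=W(k)[[x,y]]/(p-y^q),
\]
where $W(k)$ is the ring of Witt vectors. This is a regular local ring of mixed characteristic with maximal ideal $\m=(x,y)$. Lift each $M_j$ to a linear form $\widetilde M_j$ over $W(k)$, and put $B=\sum c_j\Div(\widetilde M_j)$. Blowing up $\m$ shows that $(\Spec R,B)$ is klt.

The element $g=\widetilde M^w$ lies in $(x^q,y^q,p)=(x^q,y^q)$. Write $g=Ax^q+Cy^q$, and choose $q$-th roots in $R^+$. Then
\[
(g^{1/q}-A^{1/q}x-C^{1/q}y)^q\in pR^+=y^qR^+.
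\]
Since $R^+$ is integrally closed, $g^{1/q}\in(x,y)R^+$. Write $B=\frac1N\Div(h)$. As $B\ge\frac1q\Div(g)$, we also have $h^{1/N}\in(x,y)R^+$. So multiplication by $h^{1/N}$ sends the nonzero class $[1/(xy)]\in H^2_\m(R)$ to zero in $H^2_\m(R^+)$. Thus $(\Spec R,B)$ is not BCM-regular.
\end{proof}

\section{On coefficients with a fixed denominator}\label{s:denominator}

We now turn to Theorem \ref{t:denominator}. Fix $n\ge3$ and let $\Gamma_n=\Gamma(\{1/n\})$. Since $N_n>n(n+1)$, the upper bound is a consequence of the following.

\begin{proposition}\label{p:upper}
Let $q$ be a power of a prime $p>n(n+1)$, and let $b$ be a $q$-bad tuple with entries in $\Gamma_n$. Then $b$ is nondegenerate and $q\le N_n$.
\end{proposition}

\begin{proof}
Every element of $\Gamma_n$ can be written as $1-\frac a{nm}$, with integers $1\le a\le n$ and $m\ge1$. We always take $m$ minimal. Such an element is at least $1-\frac1m$. So the elements below $\frac12$ lie in $\frac1n\bZ$, and those below $\frac23$ lie in $\frac1{2n}\bZ$.

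Order the tuple so that $b_1\le\dots\le b_\ell$. As $b_1<\frac23$, the number $qb_1$ is not an integer. Then (B2) gives $\sum_{i<\ell}b_i>1$, so $b$ is nondegenerate. Put
\[
\beta=\sum_{i\le\ell-2}b_i,\qquad \alpha=1-b_{\ell-1}=\frac a{nm},\qquad \alpha'=1-b_\ell=\frac{a'}{nm'},
\]
and let $\delta=\beta-\alpha$ and $\varepsilon=\varepsilon(b)=\alpha'-\delta$. We have
\[
0<\delta<\alpha'\le\alpha\qquad\text{and}\qquad m'\le1/\alpha'<1/\delta .
\]

\smallskip
\emph{Case 1: $b_{\ell-2}\ge\frac12$.}
We have $b_{\ell-2}<\frac23$, and $b_i<\frac12$ for $i\le\ell-3$. Hence $2n\beta\in\bZ$ and $\beta\ge\frac12+\frac{\ell-3}n$. Since $2\alpha>\beta$, we get $\frac14<\alpha\le\frac12$ and $m\le3$.

If $m\le2$, then $2n\delta\in\bZ$. Therefore
\[
\delta\ge\max\Big\{\frac1{2n},\frac{\ell-3}n\Big\}\ge\frac{\ell-2}{2n},\qquad \varepsilon\ge\frac1{2nm'}>\frac\delta{2n}.
\]
By \eqref{eq:frac}, $q\le(\ell-2)/\varepsilon<4n^2<N_n$.

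If $m=3$, then $n\ge4$. Indeed, for $n=3$ the inequality $\alpha>\frac14$ would force $\alpha=\frac13$, against the minimality of $m$. Now $6n\delta\in\bZ$ and $\alpha\le\frac13$, so
\[
\delta\ge\frac16+\frac{\ell-3}n\ge\frac{\ell-2}{\max\{6,n\}},\qquad\varepsilon\ge\frac1{6nm'}>\frac\delta{6n}.
\]
Hence $q<6n\max\{6,n\}<N_n$.

\smallskip
\emph{Case 2: $b_{\ell-2}<\frac12$.}
Then $\beta=c/n$ for an integer $c\ge\ell-2$, and $\delta=g/(nm)$ with $g=cm-a$. The inequalities $0<\delta<\alpha'\le\alpha$ give
\begin{equation}\label{eq:data}
cm=a+g,\qquad 1\le g<a\le n,\qquad gm'\le a'm-1,\qquad\varepsilon\ge\frac1{nmm'}.
\end{equation}
In particular, $m<2n$ and $m'<n(n+g)/g\le n(n+1)$. So $p$ does not divide $nmm'$, and no $qb_i$ is an integer. Thus $\{qb_i\}\ge\frac1n$ for $i\le\ell-2$, while $\{qb_{\ell-1}\}\ge\frac1{nm}$ and $\{qb_\ell\}\ge\frac1{nm'}$. By \eqref{eq:frac} and \eqref{eq:data},
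\begin{equation}\label{eq:bound}
q\le(n-1)cmm'-m-m'<\frac{n(n-1)(n+g)^2}{cg}.
\end{equation}
The middle expression increases with $m$ and with $m'$. The last one decreases with $g$ for $1\le g\le n$.

\smallskip
\emph{Case 2a: $c\ge2$.}
Then $q<\frac12n(n-1)(n+1)^2$, which is less than $N_n$ for $n\ge4$. If $n=3$, then $m\le2$. By \eqref{eq:data}, we have $(cm,m')\le(4,5)$ if $g=1$, and $(cm,m')\le(5,2)$ if $g=2$. So $q<40<43=N_3$.

\smallskip
\emph{Case 2b: $c=1$ and $g\ge2$.}
Then $q<\frac12n(n-1)(n+2)^2$, which is less than $N_n$ for $n\ge5$.

If $n=4$, then $(m,m')\le(6,11)$ for $g=2$, and $(m,m')\le(7,9)$ for $g=3$. So \eqref{eq:bound} gives $q\le181<189=N_4$.

If $n=3$, then $g=2$, $a=3$ and $m=5$. Thus $b=(\frac13,\frac45,b_3)$ with $b_3<\frac{13}{15}$, and hence $b_3\le\frac67$. By Lemma \ref{l:elementary}(1), the triple $(\frac13,\frac45,\frac67)$ is $q$-bad. Its gap is $\frac1{105}$, so \eqref{eq:frac} gives $q\le105(1-\frac13-\frac15-\frac17)=34$.

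\smallskip
\emph{Case 2c: $c=g=1$.}
Here $\ell=3$ and $m=a+1$. Observe that
\[
N_n-(n^2-n-1)(n^2-1)=n(n^2-2n-2)>0.
\]
If $a\le n-1$, then $m\le n$ and $m'\le n^2-1$. So \eqref{eq:bound} gives $q<(n^2-n-1)(n^2-1)<N_n$.

If $a=n$, then $m=n+1$ and $b_2=\frac n{n+1}$. Hence $\{qb_2\}\ge\frac1{n+1}$, and \eqref{eq:frac} gives
\[
q\le(n^2-n-1)m'-n(n+1)\,m'\{qb_3\}.
\]
For $a'\le n-1$ we have $m'\le n^2-2$, and again $q<N_n$. For $a'=n$ we have $m'\le n^2+n-1$ and $m'\{qb_3\}\ge1$. Therefore
\[
q\le(n^2-n-1)(n^2+n-1)-n(n+1)=N_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:denominator}]
Only the sharpness statements remain. Let $\rho=n^2+n-1$ and $M=n(n+1)\rho$. The triple
\begin{equation}\label{eq:triple}
b=\Big(\frac1n,\ 1-\frac1{n+1},\ 1-\frac1\rho\Big)
\end{equation}
has entries in $\Gamma_n$ and gap $1/M$. By Lemma \ref{l:elementary}(2), it is $q$-bad if and only if the positive integer
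\[
s(q)=\frac qM+\Big\{\frac qn\Big\}+\Big\{\frac{-q}{n+1}\Big\}+\Big\{\frac{-q}\rho\Big\}
\]
equals $1$. The number $N_n=\rho(n+1)(n-2)-1$ is congruent to $1$ modulo $n$, and to $-1$ modulo $n+1$ and modulo $\rho$. Hence
\[
s(N_n)=\frac{N_n}M+\frac1n+\frac1{n+1}+\frac1\rho=1.
\]
So $N_n\in\cP(\{1/n\})$ whenever $N_n$ is prime. This is the case for $N_3=43$, $N_5=521$, $N_8=3833$ and $N_9=6229$.

For the asymptotic statement, fix $0<\eta<\frac13$. Let $H=(1-2\eta)M$, and define $\kappa$ by $\kappa H=(1-3\eta)M$. For fixed integers $(h,h')\ne(0,0)$, the denominator of $\frac hn-\frac{h'}{n+1}$ in lowest terms lies between $n/\max\{|h|,|h'|\}$ and $n(n+1)$. As $H$ has order $n^4$, Theorem \ref{t:vinogradov}(1) gives
\[
S_H\Big(\frac hn-\frac{h'}{n+1}\Big)=o(H)\qquad\text{as }n\to\infty.
\]
By Weyl's criterion and the prime number theorem, the points $(\frac pn,\frac{-p}{n+1})$ with $\kappa H<p<H$, weighted by $\log p$, become equidistributed in $(\bR/\bZ)^2$. So for large $n$ there is a prime $p$ in this range with $\{\frac pn\}\le\eta$ and $\{\frac{-p}{n+1}\}\le\eta$. Then $s(p)<2$, and hence $s(p)=1$. Thus $\max\cP(\{1/n\})>(1-3\eta)n^4$ for all large $n$. Since $\eta$ is arbitrary, the theorem follows.
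\end{proof}

\begin{example}[The extremal cusp]\label{e:cusp}
Let $f=x^{n+1}+y^\rho$. The exponents are coprime, so the log canonical threshold of $f$ is $\frac1{n+1}+\frac1\rho>\frac1n$. Hence $(\bA^2,\frac1n\Div(f))$ is klt.

The triple \eqref{eq:triple} is $p$-bad exactly when
\[
\Big\lfloor \frac pn\Big\rfloor=\Big\lceil\frac p{n+1}\Big\rceil+\Big\lceil\frac p\rho\Big\rceil-1.
\]
In that case every monomial of $f^{\lfloor p/n\rfloor}$ is divisible by $x^p$ or by $y^p$. By Lemma \ref{l:fedder}(1), the pair is then not strongly $F$-regular. For instance, $(\bA^2,\frac13\Div(x^4+y^{11}))$ is not strongly $F$-regular in characteristic $43$.
\end{example}

\begin{example}[Denominator three]\label{e:three}
The triple $(\frac12,\frac23,\frac45)$ is $p$-bad for $p=2,3,5$. The triple $(\frac13,\frac34,\frac{10}{11})$ is $p$-bad for $p=7,11,19,31,43$, and $(\frac13,\frac45,\frac67)$ is $13$-bad.

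By Proposition \ref{p:upper}, it remains to test the nondegenerate tuples for $q=17,23,29,37,41$. The smallest elements of $\Gamma_3$ are
\[
\tfrac13,\ \tfrac12,\ \tfrac23,\ \tfrac34,\ \tfrac79,\ \tfrac45,\ \tfrac56,\ \tfrac67,\ \tfrac{13}{15},\ \tfrac78,\ \tfrac89,\ \tfrac9{10},\ \tfrac{19}{21},\ \tfrac{10}{11},\ \tfrac{11}{12}.
\]
So every nondegenerate Fano tuple, written in increasing order, is bounded above by one of
\begin{gather*}
(\tfrac13,\tfrac34,\tfrac{10}{11}),\quad(\tfrac13,\tfrac79,\tfrac78),\quad(\tfrac13,\tfrac45,\tfrac67),\quad(\tfrac12,\tfrac23,\tfrac45),\\
(\tfrac13,\tfrac13,\tfrac12,\tfrac45),\quad(\tfrac13,\tfrac12,\tfrac12,\tfrac12),\quad(\tfrac13,\tfrac13,\tfrac13,\tfrac13,\tfrac12).
\end{gather*}
Condition (B3) fails for each of these seven tuples and each of the five values of $q$. Therefore
\[
\cP(\{1/3\})=\{2,3,5,7,11,13,19,31,43\}.
\]
The bound stated in \cite[Example 3.12]{CGS} is $420$. The first of the seven tuples is missing from the computation there, and with it their formula gives $528$.
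\end{example}

\section{On infinite sets of coefficients}\label{s:infinite}

Finally, we prove Theorem \ref{t:finite}. Throughout this section, $\Gamma=\Gamma(I)$ and $\gamma=\gamma(I)$. The triple $(\frac12,\frac23,\frac45)$ shows that $\gamma\le\frac1{30}$.

\begin{proposition}\label{p:positive}
If $\gamma>0$, then $\cP(I)$ is finite.
\end{proposition}

\begin{proof}
We first show that every $c\in\Gamma$ is greater than $\gamma$. We may assume that $c\le\frac1{30}$. Let $m$ be the largest integer with $\frac2m>c$. Then $\frac1m<c$, so $(c,1-\frac1m,1-\frac1m)$ is nondegenerate. Its gap is $\frac2m-c<c$, and hence $\gamma<c$.

Next we show that the set $T=\{c\in\Gamma\mid1-c\in\Gamma\}$ is finite. Otherwise there are $c<c'$ in $T$ with $\eta=c'-c\le\gamma/2$. Let $m$ be the largest integer with $\frac1m>\eta$, so that $\frac1m\le2\eta\le\gamma$. By the first paragraph, $(c',1-c,1-\frac1m)$ is nondegenerate. Its gap is $\frac1m-\eta\le\eta<\gamma$, which is impossible.

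Now let $b$ be a $q$-bad tuple with entries in $\Gamma$, where $q$ is a power of $p$. If $b$ is nondegenerate, then \eqref{eq:frac} gives $q\gamma\le\ell-2<2/\gamma$. If not, then by Lemmas \ref{l:elementary}(5) and \ref{l:DD}, some element of $T$ is a rational number whose denominator is a power of $p$. In both cases there are only finitely many possibilities for $p$.
\end{proof}

\begin{remark}\label{r:finite}
Suppose that $I$ is finite. Then $1$ is the only accumulation point of $\Gamma$, and there are only finitely many nondegenerate Fano tuples $b_1\le\dots\le b_\ell$ with entries in $\Gamma$. Indeed, $\ell$ is bounded and $b_{\ell-1}<1-b_1/2$, which leaves finitely many choices for $b_1,\dots,b_{\ell-1}$. For each of them, $b_\ell<2-\sum_{i<\ell}b_i<1$.

By the proof above and Lemma \ref{l:elementary}(4), a prime $p$ lies in $\cP(I)$ if and only if one of the following holds:
\begin{enumerate}
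\item one of these tuples is $q$-bad for a power $q\le(\ell-2)/\varepsilon(b)$ of $p$;
\item some element of $T$ is rational, with denominator a power of $p$.
\end{enumerate}
This is a finite computation. The primes of the second kind also have to be excluded in the first step of the proof of \cite[Corollary 3.9]{CGS}. As they are finite in number, this does not affect \cite[Theorem 1.1]{CGS}.
\end{remark}

\begin{proposition}\label{p:zero}
If $\gamma=0$, then $\cP(I)$ is infinite.
\end{proposition}

\begin{proof}
Let $\nu=\inf\Gamma$. For $c\in\Gamma$, Bertrand's postulate gives a prime $p$ with $1/c\le p<2/c$, and $p\in\cP(I)$ by Lemma \ref{l:elementary}(3). So we may assume that $\nu>0$. Then Fano tuples with entries in $\Gamma$ have bounded length. Hence there is a sequence of nondegenerate ones which converges to some $(\beta_1,\dots,\beta_\ell)\in[\nu,1]^\ell$ with $\sum\beta_i=2$.

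\smallskip
\emph{Case 1: $\beta_i<1$ for all $i$.}
Choose $0<\delta<\min\{1/\ell,1-\beta_1,\dots,1-\beta_\ell\}$. Cover $(\bR/\bZ)^\ell$ by finitely many boxes of side less than $\delta$. For one of these boxes, the set of positive integers $j$ such that $(j\beta_1,\dots,j\beta_\ell)$ lies in it has positive upper density. By Theorem \ref{t:sarkozy}, there are infinitely many primes $p$ for which we can find integers $w_i$ with
\[
|(p+1)\beta_i-w_i|<\delta\qquad\text{for all }i.
\]

Fix such a prime. Then $\sum w_i=2p+2$ and $p\beta_i>w_i-1$. So a tuple $b$ of our sequence which is close enough to $\beta$ satisfies $\lfloor pb_i\rfloor\ge w_i-1$, and this gives (B3). Conditions (B1) and (B2) also hold if $p$ is large, because $\beta_i>0$ and $\sum_{i\ne j}\beta_i>1$. Thus $\cP(I)$ is infinite.

\smallskip
\emph{Case 2: some $\beta_i$, say $\beta_\ell$, equals $1$.}
Assume by contradiction that $\cP(I)$ is finite. For a tuple $b$ of our sequence, put $c=b_1$ and $c'=b_2+\dots+b_{\ell-1}$. Then $c+c'=1+\eta$, where $\eta>0$ and $\eta\to0$ along the sequence. We may assume that $\eta<\nu$. Then $c'<1$, so $c'\in\Gamma$.

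Let $H=1/\eta$, and let $z$ be the midpoint of the interval $[1-c',c]$, which has length $\eta$. Note that $\nu/2\le z\le1-\nu/2$. When $H$ is large, no prime $p$ with $\frac34H<p<H$ belongs to $\cP(I)$. By Lemma \ref{l:elementary}(4), the interval contains no fraction with denominator $p$. Hence $\|pz\|>p\eta/2>\frac38$, and $\cos(2\pi pz)<-1/\sqrt2$. With $\kappa=\frac34$, the prime number theorem gives
\[
|S_H(z)|\ge\Big(\frac1{\sqrt2}+o(1)\Big)\frac H4 .
\]

By Dirichlet's approximation theorem, we can write $z=\frac ar+\theta$ with $a,r$ coprime, $1\le r\le H/\log^{10}H$ and $|\theta|\le(rH)^{-1}\log^{10}H$. For large $H$, Theorem \ref{t:vinogradov}(1) forces $r\le\log^{10}H$. Then Theorem \ref{t:vinogradov}(2) forces $\varphi(r)=1$, that is, $r\le2$. Since $\theta\to0$ and $z$ stays away from $0$ and $1$, it follows that $z\to\frac12$.

Therefore $\max\{c,c'\}=\frac12+\tau$, where $\tau>0$ and $\tau\to0$. Choose an odd prime $p$ with $\frac1{2\tau}\le p<\frac1\tau$. Then $\frac12\le\frac{p+1}{2p}\le\frac12+\tau$, so the triple $(\frac12+\tau,\frac12,1-\frac1p)$ is $p$-bad by Lemma \ref{l:elementary}(4). These primes are unbounded, a contradiction.
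\end{proof}

Theorem \ref{t:finite} follows from Propositions \ref{p:positive} and \ref{p:zero}.

\end{document}
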